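\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\cost}[1]{\langle #1\rangle}
\newcommand{\Sample}{\mathrm{Sample}}
\DeclareMathOperator{\maj}{\mathsf{Maj}}
\DeclareMathOperator{\size}{Size}

\title{A Short Proof of the Exact Complexity of Majority\\ in Depth-Three Circuits with Bottom Fan-in Three}
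\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurumukhani, Kleber, Paturi, Rosin, Saks, and Talebanfard (arXiv'26) proved that an $n$-variate $3$-CNF with no solution of Hamming weight below $t$ has at most $2^t(3/2)^{(n-t)/2}$ solutions of weight $t$. This determines the size of OR-AND-OR circuits with bottom fan-in three for Majority, up to polynomial factors. Their proof passes to a linear program and bounds its value by four simultaneous inductions over a long list of configurations. We give a short, self-contained proof of the same theorem, for every $t$ and with negations allowed. It is a single induction on the formula itself, and it rests on two ingredients:
\begin{enumerate}
\item \emph{Marked variables.} The induction hypothesis lets any number of variables carry a discount. This shows that a monotone $2$-clause saves a factor of $5/6$, which is the best possible constant. With that constant, repeated pairs and variables of high degree take one line each.
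\item \emph{One inequality for degree two.} All remaining formulas are handled by one inequality attached to a single clause.
\end{enumerate}
The proof also yields their sampling algorithm and their bounds on the linear program.
\end{abstract}

\section{Introduction}

Depth-three circuits have been a testing ground for lower bounds since Valiant \cite{Val77} related them to circuits of linear size and logarithmic depth. Majority is among the most studied functions in this model. H{\aa}stad, Jukna, and Pudl\'ak \cite{HJP95} gave a top-down proof that it requires size $2^{\Omega(\sqrt n)}$, and Lecomte and Ramakrishnan \cite{LR26} recently found circuits of size $2^{O(\sqrt n)}$. When the bottom fan-in is a small constant, one can ask for the exact base of the exponential.

\paragraph*{Bounded bottom fan-in.}
A $\Sigma_3^k$ circuit is an OR of $k$-CNFs. Let $\size_3^k(f)$ be the least number of $k$-CNFs in such a circuit for $f$, and let $\size_3^{+k}(f)$ be the least number when all of them are monotone. Call a CNF \emph{$t$-threshold} if all its satisfying assignments have weight at least $t$, and write $\theta_t(\F)$ for the number of satisfying assignments of $\F$ of weight $t$. Each CNF in a circuit for Majority is $\lfloor n/2\rfloor$-threshold, so upper bounds on $\theta_t$ are lower bounds on circuit size.

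\paragraph*{Threshold counting.}
Gurumukhani, Paturi, Pudl\'ak, Saks, and Talebanfard \cite{GPPST24} showed that $\theta_{n/2}\le1.598^n$ for $n/2$-threshold $3$-CNFs, and observed that disjoint cliques attain $6^{n/4}\approx1.565^n$. The bound $6^{n/4}$ was proved for Not-All-Equal solutions in \cite{GPST25}. The general case was settled by Gurumukhani, Kleber, Paturi, Rosin, Saks, and Talebanfard \cite{GKPRST26}.

\paragraph*{The existing proof.}
The argument of \cite{GKPRST26} replaces the formula by a covering linear program on its monotone part. It bounds the optimum by proving four statements together, for formulas with zero, one, two, and three $2$-clauses. The last of these has five cases. The first ends with three separate configurations, which use thirteen, nineteen, and eleven weighted restrictions and have their own coverage and cost analyses. The authors ask for a shorter or simpler proof, and we supply one.

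\subsection{Our Results}

The three statements below are due to \cite{GKPRST26}. Our contribution is their proof, which uses no outside result.

\begin{theorem}[Threshold counting]\label{thm:main}
For $0\le t\le n$, every $t$-threshold $3$-CNF $\F$ on $n$ variables satisfies
\[
\theta_t(\F)\le 2^t\left(\frac32\right)^{(n-t)/2}.
\]
For $t=\lfloor n/2\rfloor$ this gives $\theta_t(\F)\le6^{n/4}$, which is attained when $4\mid n$.
\end{theorem}

Let $\maj_n$ accept the inputs of weight at least $\lfloor n/2\rfloor$. Rounding the other way changes the next bounds only by constant factors.

\begin{corollary}\label{cor:circuit}
For $n\ge1$,
\[
\frac{\binom n{\lfloor n/2\rfloor}}{6^{n/4}}\le\size_3^3(\maj_n)\le\size_3^{+3}(\maj_n)\le O(n)\cdot\frac{\binom n{\lfloor n/2\rfloor}}{6^{n/4}}.
\]
Thus both sizes are $(2/6^{1/4})^{n+o(n)}$.
\end{corollary}

\begin{theorem}[Sampling]\label{thm:sample}
There is a randomized algorithm, running in expected polynomial time, that on a $t$-threshold $3$-CNF with $n$ variables outputs each satisfying assignment of weight $t$ with probability at least $2^{-t}(2/3)^{(n-t)/2}$.
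\end{theorem}

\subsection{Our Techniques}

\paragraph*{Weights on minimal solutions.}
Let $q=\sqrt{2/3}$. Give an assignment a factor $1/2$ for each one and a factor $q$ for each zero. We show that the minimal solutions of a $3$-CNF have total weight at most $1$. This inequality comes from \cite{GKPRST26}, as do several ideas that we keep: clauses with two positive literals can be branched on at no loss, a $2$-clause gives a saving, and a redundant variable can be treated as a zero at the price of a factor $q$. We also follow their order of cases, taking repeated pairs first, then high degree, then low degree.

\paragraph*{Marked variables.}
To branch on a clause $x\vee y$, we either set $x=1$ and halve the weight of solutions containing $y$, or do the reverse. The halved variable is \emph{marked}. Marks of this kind arise in \cite{GPPST24,GPST25} as survival probabilities in a randomly ordered Monien--Speckenmeyer tree \cite{MS85}. Our new step is to put them into the induction hypothesis, in the spirit of measure and conquer \cite{FGK09}, and to prove that each mark saves a factor of $5/6$ wherever it lies. The hypothesis then need not mention $2$-clauses at all.

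The constant matters. Two clauses $a\vee b\vee x$ and $a\vee b\vee y$ cost $5/6$ when $a\vee b$ holds and $1/6$ when it fails, for a total of exactly $1$. The corresponding constant in \cite{GKPRST26} is $1/(2-q)\approx0.845$, which is too large for this step.

\paragraph*{Variables of degree two.}
In the last case we look at one clause and the at most three clauses that meet it. The terms we use resemble the restrictions for the nine-variable configuration of \cite{GKPRST26}. They are chosen so that the same inequality also covers triangles, variables of degree one, and isolated clauses.

\medskip
Sections~\ref{sec:weights} and~\ref{sec:main}, together with Fact~\ref{fact:minimal}, contain the whole proof of the upper bound in Theorem~\ref{thm:main}.

\section{CNFs and Transversals}

A $3$-CNF $\F$ on a variable set $V$ is a set of clauses, each with at most three literals on distinct variables. The empty clause is allowed and is false. A clause is \emph{monotone} if it has no negative literal. We identify such a clause with its set of variables and write it as $(xy)$, $(xyz)$, and so on.

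\begin{definition}[Triples and degrees]
A \emph{triple} is a monotone clause with three variables. The \emph{degree} of a variable is the number of triples that contain it. Other clauses do not count toward the degree.
\end{definition}

\begin{definition}[Transversals]
A set $U\subseteq V$ is a \emph{transversal} of $\F$ if its indicator vector satisfies $\F$. We write $\M(\F)$ for the set of inclusion-minimal transversals.
\end{definition}

The formula $\F[x=i]$ on $V\setminus\{x\}$ is obtained by deleting the satisfied clauses and the false literals. Its triples are exactly the triples of $\F$ that avoid $x$. To \emph{shorten} a triple is to replace it by a $2$-clause that it contains.

\begin{fact}\label{fact:minimal}
Let $U\in\M(\F)$. If $U$ gives $x$ the value $i$, then $U\setminus\{x\}\in\M(\F[x=i])$. If $\F'$ is obtained by shortening a triple to a $2$-clause that $U$ meets, then $U\in\M(\F')$.
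\end{fact}

\begin{proof}
In both cases the set is a transversal of the new formula, and a proper subset with the same property would give a transversal of $\F$ strictly inside $U$.
\end{proof}

\section{Constructions for Extremal Threshold CNFs}\label{sec:constructions}

We recall the standard examples \cite{GPPST24,GKPRST26}. Let $\K_\ell$ consist of all triples on $\ell$ variables. Then $\K_3$ is $1$-threshold with $\theta_1=3$, and $\K_4$ is $2$-threshold with $\theta_2=6$. Take $i$ copies of $\K_3$ and $j$ copies of $\K_4$ on disjoint variables. The result has $n=3i+4j$, is $t$-threshold for $t=i+2j$, and has
\[
\theta_t=3^i6^j=2^t(3/2)^{(n-t)/2}.
\]
The case $i=0$ gives the equality claimed in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:circuit} from Theorem~\ref{thm:main}]
Let $t=\lfloor n/2\rfloor$. Each CNF in a circuit for $\maj_n$ accepts at most $6^{n/4}$ of the $\binom nt$ inputs of weight $t$, which gives the lower bound.

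The upper bound is the usual covering argument (see, e.g., \cite{Ama23}). Take $\lfloor n/4\rfloor$ disjoint copies of $\K_4$. If at least two variables are left over, add a monotone unit clause on one of them. This formula is $t$-threshold and has $\theta_t=6^{\lfloor n/4\rfloor}$. Take the OR of $\lceil n\binom nt/\theta_t\rceil$ copies under independent random permutations of the variables. An input of weight $t$ is rejected with probability at most $e^{-n}<2^{-n}$, so some choice accepts all of them. By monotonicity that choice computes $\maj_n$.
\end{proof}

\section{Weighted formulation for bounding the number of transversals}\label{sec:weights}

Fix $q=\sqrt{2/3}$, and note that $4/5<q<5/6$.

\begin{definition}[Labelled CNFs]
A \emph{labelled CNF} is a $3$-CNF in which every variable is \emph{plain}, \emph{marked}, or \emph{free}, and no free variable lies in a triple. The label of $x$ determines two weights:
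\[
\begin{array}{c|ccc}
 &\text{plain}&\text{marked}&\text{free}\\ \hline
w_x(1)&1/2&3/10&1/2\\
w_x(0)&q&6q/5&1
\end{array}
\]
For $U\subseteq V$ let $w(U)=\prod_{x\in U}w_x(1)\prod_{x\in V\setminus U}w_x(0)$, and define
\[
Z(\F)=\sum_{U\in\M(\F)}w(U).
\]
\end{definition}

Whatever the label, $w_x(1)\le1/2$ and $w_x(0)\le1$.

\begin{theorem}[Weighted bound]\label{thm:weighted}
Every labelled CNF $\F$ satisfies $Z(\F)\le1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:weighted}]
Make every variable plain. Since $\F$ is $t$-threshold, each transversal of size $t$ is minimal, and it has weight $2^{-t}q^{n-t}$. Hence $\theta_t(\F)\le2^tq^{-(n-t)}$. As $1/q<2$, this is at most $(2/q)^{n/2}=6^{n/4}$ when $t\le n/2$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We prove Theorem~\ref{thm:weighted} by induction on the number of variables and, for a fixed number of variables, on the number of marked ones. We first set up two tools.

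\subsection{Restrictions and relabelling}

\begin{notation}
In an algebraic expression, a variable $x$ stands for the indicator of $x\in U$, and $\bar x=1-x$. We write $[E]$ for the indicator of a condition $E$. The \emph{cost} of a nonnegative function $g$ of $U$ is $\cost g=\sum_{U\in\M(\F)}w(U)g(U)$.
\end{notation}

If $1\le g_1+\dots+g_m$ on every transversal, then $Z(\F)\le\cost{g_1}+\dots+\cost{g_m}$. We bound costs using four \emph{moves}, each with a factor and a price:
\[
\begin{array}{l|c|c}
\text{Move}&\text{Factor}&\text{Price}\\ \hline
\text{set }x=1\text{ or }x=0&x\text{ or }\bar x&w_x(1)\text{ or }w_x(0)\\
\text{shorten a triple to }P&[U\cap P\ne\emptyset]&1\\
\text{mark a plain variable }x&2^{-x}&5/6\\
\text{free a plain variable $x$ of degree zero}&q^{x}&q
\end{array}
\]

\begin{lemma}\label{lem:moves}
Suppose a sequence of moves takes a labelled CNF $\F$ to $\F'$. Let $g$ be the product of their factors and $\lambda$ the product of their prices. Then $\F'$ is a labelled CNF and $\cost g\le\lambda Z(\F')$.
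\end{lemma}

\begin{proof}
No move creates a triple, so $\F'$ is a labelled CNF. Let $w'$ be its weight function. Take $U\in\M(\F)$ with $g(U)\ne0$, and let $U'$ be the part of $U$ among the unset variables. Then $U'$ determines $U$, and $U'\in\M(\F')$ by Fact~\ref{fact:minimal}. Finally $w(U)g(U)=\lambda w'(U')$, because multiplying the plain weights by $2^{-x}$ or by $q^x$ gives, respectively,
\[
\left(\tfrac14,\,q\right)=\tfrac56\left(\tfrac3{10},\,\tfrac{6q}5\right)
\qquad\text{and}\qquad
\left(\tfrac q2,\,q\right)=q\left(\tfrac12,\,1\right).\qedhere
\]
\end{proof}

\subsection{Short clauses}

\begin{lemma}\label{lem:short}
Assume Theorem~\ref{thm:weighted} for fewer than $n$ variables, and let $\G$ be a labelled CNF with at most $n$ variables.
\begin{enumerate}
\item[(a)] If $\G$ has a monotone clause $C$, then $Z(\G)\le\sum_{x\in C}w_x(1)\le|C|/2$.
\item[(b)] If $\G$ has $k\ge1$ pairwise disjoint monotone $2$-clauses on plain variables, then $Z(\G)\le(5/6)^k$.
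\item[(c)] If $\G$ has two distinct monotone $2$-clauses on plain variables, then $Z(\G)\le17/24$.
\item[(d)] If $\G$ has a clause $(xy)$ in which one variable is marked, or both are plain and of degree zero, then $Z(\G)\le q$.
\item[(e)] If $\G$ has a monotone clause with at most two variables, none of them free, then $Z(\G)\le5/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every term below sets at least one variable. By Lemma~\ref{lem:moves} and the assumption, its cost is at most its price.

(a) Use $1\le\sum_{x\in C}x$.

(b) A clause $(xy)$ gives $1\le x2^{-y}+y2^{-x}$. Multiply these inequalities over the $k$ clauses. The result has $2^k$ terms. Each sets $k$ variables to $1$ and marks $k$ others, at price $(\frac12\cdot\frac56)^k$.

(c) If the clauses are disjoint, (b) gives $25/36<17/24$. If they are $(xy)$ and $(xz)$, then $1\le x+\bar xyz$ gives $\frac12+\frac q4<\frac{17}{24}$.

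(d) If a variable is marked, (a) gives $\frac3{10}+\frac12<q$. Otherwise use $1\le xq^y+yq^x$. Each term sets one variable to $1$ and frees the other, at price $q/2$.

(e) Use (a) if the clause has at most one variable, and (b) or (d) if it has two.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\F$ be a labelled CNF on $n$ variables. We apply the first of the following five cases that fits.

\subsubsection{No triple}

If $\emptyset$ is a transversal, it is the only minimal one, and $Z(\F)=w(\emptyset)\le1$. Otherwise the all-zero assignment falsifies a clause. That clause is monotone, so it has at most two variables, and Lemma~\ref{lem:short}(a) gives $Z(\F)\le1$.

\subsubsection{A marked variable in a triple}

Let $(bxy)$ be a triple with $b$ marked, and let $\F^{\circ}$ be $\F$ with $b$ made plain. The weights of $b$ split as $(\frac3{10},\frac{6q}5)=\frac35(\frac12,q)+\frac35(0,q)$. Since $\F^\circ$ has fewer marked variables,
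\[
Z(\F)\le\tfrac35Z(\F^{\circ})+\tfrac35\,q\,Z(\F[b=0])\le\tfrac35+\tfrac35\,q\,Z(\F[b=0]).
\]
The right side is at most $1$ if $Z(\F[b=0])\le q$. The formula $\F[b=0]$ contains $(xy)$. So Lemma~\ref{lem:short}(d) finishes the case unless $x$ and $y$ are plain and one of them lies in a triple $C$ of $\F$ that avoids $b$.

In that situation use $1\le[x\vee y]+b\bar x\bar y$. For the first term, shorten $(bxy)$ to $(xy)$; the cost is at most $5/6$ by Lemma~\ref{lem:short}(b). For the second, set $b=1$ and $x=y=0$, at price $\frac3{10}q^2=\frac15$. This turns $C$ into a clause to which Lemma~\ref{lem:short}(e) applies. Hence
\[
Z(\F)\le\tfrac56+\tfrac15\cdot\tfrac56=1.
\]
From now on, every variable that lies in a triple is plain.

\subsubsection{A repeated pair}

Let $(abx)$ and $(aby)$ be distinct triples. Then $1\le[a\vee b]+\bar a\bar bxy$. Shortening $(abx)$ to $(ab)$ for the first term gives $Z(\F)\le\frac56+\frac{q^2}4=1$.

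From now on, two triples share at most one variable.

\subsubsection{A variable of degree at least three}

If $a$ lies in three triples, then $\F[a=0]$ has three disjoint monotone $2$-clauses. So $1=a+\bar a$ and Lemma~\ref{lem:short}(b) give $Z(\F)\le\frac12+q(\frac56)^3<\frac12+(\frac56)^4<1$.

\subsubsection{All degrees at most two}

Choose a triple $C$ that contains a variable of degree one if there is such a variable, and any triple otherwise. If $x\in C$ has degree two, write its other triple as $\{x\}\cup P_x$ and call $P_x$ the \emph{arm} of $x$. Arms are disjoint from $C$, and two arms share at most one variable.

\paragraph{Terms:}
For $x\in C$, let $k_x=1$ if $x$ has an arm and $U$ misses it, and let $k_x=0$ otherwise. On a transversal, $k_x=1$ forces $x\in U$. Put $f_x=(1-k_x)q^x$. With $x,y,z$ denoting the variables of $C$ in any order, define
\[
A_z=z\,f_xf_y,\qquad B_{xy}=k_x\,y,\qquad D_z=k_xk_yf_z.
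\]
There are three terms $A_z$, six terms $B_{xy}$, and three terms $D_z$.

\paragraph{Coverage:}
Every transversal $U$ satisfies
\begin{equation}\label{eq:cover}
1\le\sum A_z+\frac15\sum B_{xy}+\frac35\sum D_z.
\end{equation}
Indeed, the right side depends only on $j=|U\cap C|\ge1$ and $i=\sum_{x\in C}k_x\le j$. Its values are as follows, and each is at least $1$ because $q>4/5$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 &i=0&i=1&i=2&i=3\\ \hline
j=1&1&1&&\\
j=2&2q&q+\frac15&\frac25+\frac35&\\
j=3&3q^2&q^2+\frac25&\frac45+\frac35q&\frac65
\end{array}
\]

\paragraph{Cost:}
We apply Lemma~\ref{lem:moves} to each term and Lemma~\ref{lem:short} to the formula that remains.
\begin{itemize}
\item For $A_z$, shorten the other triples of $x$ and $y$, where they exist, to $P_x$ and $P_y$. Set $z=1$. Now $x$ and $y$ have degree zero, and we free them. The price is $q^2/2=1/3$, and the arms of $x$ and $y$ remain as $2$-clauses. So $3\cost{A_z}$ is at most $1$, $\frac56$, or $\frac{17}{24}$ when there are zero, one, or two such arms. It is at most $\frac{25}{36}$ when there are two disjoint ones.

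\item The term $B_{xy}$ vanishes unless $x$ has an arm. If it does, set $x=y=1$ and set $P_x$ to zero. The price is $q^2/4$, so $\cost{B_{xy}}\le\frac16$.

Suppose $C$ has three arms. By the choice of $C$, no variable has degree one. Take $v\in P_x\setminus P_y$. It lies in a triple other than $\{x\}\cup P_x$, and that triple contains neither $x$ nor $y$. It therefore shrinks to a monotone clause with at most two variables, and $\cost{B_{xy}}\le\frac16\cdot\frac56=\frac5{36}$.

\item The term $D_z$ vanishes unless $x$ and $y$ both have arms. If they do, shorten the other triple of $z$, if it exists, to $P_z$. Set $x=y=1$, set $P_x\cup P_y$ to zero, and free $z$. The price is $\frac14q^{1+|P_x\cup P_y|}$, which is $q/9$ if $P_x$ and $P_y$ are disjoint and $1/9$ otherwise.

If $z$ has an arm, the clause $P_z\setminus(P_x\cup P_y)$ remains. It gives a further factor of $\frac56$, and of $\frac12$ when $P_z$ meets $P_x\cup P_y$. If two of three arms meet, the factor $\frac12$ applies to at least two choices of $z$.
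\end{itemize}
Adding up the costs in \eqref{eq:cover} gives the following upper bounds.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c|c|c}
\text{Arms of }C&\sum\cost{A_z}&\frac15\sum\cost{B_{xy}}&\frac35\sum\cost{D_z}&\text{Total}\\ \hline
\text{none}&1&0&0&1\\
\text{one}&\frac13(1+\frac56+\frac56)&\frac25\cdot\frac16&0&\frac{43}{45}\\
\text{two}&\frac13(\frac56+\frac56+\frac{17}{24})&\frac45\cdot\frac16&\frac35\cdot\frac19&\frac{119}{120}\\
\text{three, pairwise disjoint}&\frac{25}{36}&\frac65\cdot\frac5{36}&\frac35\cdot3\cdot\frac q9\cdot\frac56&\frac{31}{36}+\frac q6\\
\text{three, two of which meet}&\frac{17}{24}&\frac65\cdot\frac5{36}&\frac35\cdot\frac19(\frac12+\frac12+\frac56)&\frac{359}{360}
\end{array}
\]
Since $q<5/6$, every total is at most $1$. This completes the proof of Theorem~\ref{thm:weighted}, and hence of Theorem~\ref{thm:main}.\qed

\section{Algorithmic aspect}

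This section is not needed for Theorem~\ref{thm:main}. As in \cite{GKPRST26}, the induction can be read as a sampler.

Suppose $\emptyset$ is not a transversal of $\F$, and substitute the proof of Lemma~\ref{lem:short} into the case that applies. We obtain, in polynomial time, a bounded list of labelled CNFs $\F_i$ that precede $\F$ in the induction. Each comes with its weight function $w_i$, the set $O_i$ of variables that were set to $1$, and a coefficient $\lambda_i\ge0$, where $\sum_i\lambda_i\le1$. Adding $O_i$ to a transversal of $\F_i$ gives a transversal of $\F$. The pointwise inequalities in Section~\ref{sec:main} hold on all transversals $S$ of $\F$, minimal or not, and they say that
\begin{equation}\label{eq:step}
w(S)\le\sum_i\lambda_i\,w_i(S\setminus O_i).
\end{equation}
Here the sum is over those $i$ for which $O_i\subseteq S$ and $S\setminus O_i$ is a transversal of $\F_i$.

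The algorithm $\Sample(\F)$ is as follows.
\begin{enumerate}
\item If $\emptyset$ is a transversal, return it.
\item Otherwise pick $i$ with probability $\lambda_i$, and fail with the leftover probability.
\item Return $O_i\cup\Sample(\F_i)$, failing if the recursive call fails.
\end{enumerate}
The recursion has depth $O(n^2)$. The $\lambda_i$ come from a fixed finite set of algebraic numbers, so each choice takes constant expected time with fair coins. Every output is a transversal. Let $\pi(T)$ be the probability that the output is $T$.

\begin{lemma}\label{lem:sample}
Every transversal $S$ of $\F$ satisfies $\sum_{T\subseteq S}\pi(T)\,2^{-|S\setminus T|}\ge w(S)$.
\end{lemma}

\begin{proof}
If the algorithm stops at step 1, the sum is $2^{-|S|}\ge w(S)$. Otherwise, by induction, each index $i$ occurring in \eqref{eq:step} contributes at least $\lambda_iw_i(S\setminus O_i)$ to the sum.
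\end{proof}

For minimal $S$, only $T=S$ contributes. Making every variable plain gives Theorem~\ref{thm:sample}.

\subsection{The linear program}

For a monotone $3$-CNF, the covering program of \cite{GKPRST26} minimizes $\sum_Th(T)(2q)^{-|T|}$ over nonnegative functions $h$ on transversals, subject to $\sum_{T\subseteq S}h(T)q^{|S\setminus T|}\ge1$ for every transversal $S$. They bound its optimum by $c_kq^{-n}$ when there are $k\le3$ distinct $2$-clauses, where $c_0=1$, $c_1=1/(2-q)$, $c_2=c_1^2$, and $c_3=3q/4$. These four bounds also follow from our proof.

Make every variable plain. By Lemma~\ref{lem:sample}, $h=\pi/w$ is feasible, and its objective value is $q^{-n}\sum_T\pi(T)$. This settles $k=0$. For $k\ge1$ it suffices to start the sampler with a list satisfying \eqref{eq:step} whose coefficients sum to at most $c_k$. Lemma~\ref{lem:short} gives $5/6<c_1$ and $17/24<c_2$. For $k=3$ there are four shapes.
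\begin{itemize}
\item If one clause is disjoint from the other two, multiplying the inequalities from Lemma~\ref{lem:short}(b) and (c) gives $\frac56\cdot\frac{17}{24}<c_3$.
\item For $(ab)(ac)(ad)$, the inequality $1\le a+\bar abcd$ gives $\frac12+\frac q8<c_3$.
\item For $(ab)(bc)(cd)$, the inequality $1\le bd2^{-c}+ac2^{-b}+bc2^{-a-d}$ gives $\frac14(\frac56+\frac56+\frac{25}{36})<c_3$.
\item For $(ab)(bc)(ac)$, use $1\le ab3^{-c}+ac3^{-b}+bc3^{-a}$. For the first term, set $a=b=1$. If $c$ now has degree zero, use $3^{-c}\le q^c$ and free it at price $q$. Otherwise setting $c=0$ creates a $2$-clause, and $3^{-c}=\frac13+\frac23\bar c$ gives $\frac13+\frac23\cdot q\cdot\frac56<q$. So each of the three terms costs at most $q/4$, for a total of $c_3$.
\end{itemize}

\section{Conclusions}

The two extremal blocks each appear as an equality in the proof: $\K_4$ in the repeated pair case, and $\K_3$ in the first row of the cost table. The constant $5/6$ cannot be lowered. A single triple with one marked variable has $Z=1$, and the formula $(ab)(acd)(bcd)$ with plain variables has $Z=5/6$.

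The only case that still needs a table is that of degree at most two, and it would be pleasant to remove it. It would also be interesting to know whether a few more labels suffice to give sharp bounds for bottom fan-in four.

\section{AI disclosure}

This paper and its proof were produced by an AI system. No step relies on computer search, and the argument has not been machine-checked.

\end{document}
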